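\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\el}{{\rm el}}
\newcommand{\vi}{{\rm vi}}

\title[Blow-up and nonuniqueness]{Finite-strain Poynting-Thomson model:\\ blow-up and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74D10, 35B44, 35A02, 74B20}
\keywords{Poynting-Thomson model, multiplicative decomposition, blow-up, nonuniqueness.}

\begin{document}

\begin{abstract}
We show that the quasistatic finite-strain Poynting-Thomson model for simple materials can be ill-posed, even for smooth data and without loads. We exhibit a frame-indifferent solid with polyconvex energies and quadratic dissipation, whose elastic problem always has a unique minimizer. For a smooth initial viscous strain arbitrarily close to the identity, the stress blows up in arbitrarily short time and the evolution has infinitely many continuations, all satisfying the energy identity. Moreover, two different continuations are limits of global smooth solutions. We also prove finite-time breakdown of classical radial solutions for the isotropic neo-Hookean model with arbitrary isochoric viscous strain.
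\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rubbers, gels, and soft tissues creep and relax at strains far beyond the range of linear theory. A basic rheology with both an instantaneous and a delayed response is the \emph{Poynting-Thomson} one, in which a spring is placed in series with a Kelvin-Voigt element. At small strains it gives a linear evolution problem, which is well posed \cite{KR}. At finite strains it is formulated by splitting the deformation gradient multiplicatively into an elastic and a viscous factor \cite{HT}.

Rate dependence is commonly regarded as a way of making inelastic problems well posed without introducing a length scale \cite{Needleman}. This paper asks whether it does so at finite strains. Do smooth solutions remain smooth, and do the data determine the evolution? Elastic buckling would give an uninteresting negative answer, so our main example has a strictly convex elastic problem. We prove
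\begin{itemize}
\item {\bf blow-up and nonuniqueness} for an unloaded solid with polyconvex energies. A smooth and uniformly small viscous strain produces a singular line in arbitrarily short time, after which there is a continuum of solutions. No choice among them depends continuously on the data and agrees with smooth solutions (Theorem \ref{thm:main});
\item {\bf finite-time breakdown} of classical radial solutions for the standard isotropic neo-Hookean model, under an arbitrarily small hydrostatic stretch (Theorem \ref{thm:neo}).
\end{itemize}

Let us compare with earlier work. Global existence for multiplicative models is known when the energy contains the gradient \cite{MRS} or the curl \cite{RS} of the inelastic strain, or when higher gradients enter the dissipation \cite{DRS}. Our starting point is the paper of Chiesa, Kru\v z\'ik, and Stefanelli \cite{CKS}, which treats the Poynting-Thomson model with no such terms. There the viscous strain is required to be a gradient, which rules out defects, and the solutions satisfy an energy inequality and elastic minimality. We keep their type of constitutive hypotheses but do not impose compatibility, and we find that defects then form spontaneously. For related unregularized models, existence and uniqueness of regular solutions are known for short times \cite{Neff,ABD}. We are not aware of an earlier example of blow-up followed by nonuniqueness for a quasistatic multiplicative model with a convex elastic problem.

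Several ingredients have classical sources. That polar anisotropy amplifies gradients by a power of the radius goes back to Meyers \cite{Meyers}, and our radial reductions follow Ball's analysis of cavitation \cite{Ball}. Growth by accumulation over dyadic scales is reminiscent of \cite{KS}. Nonuniqueness caused by a disturbance emerging from a single point appears in elastodynamics in \cite{PSS} and is the subject of the Navier-Stokes program of \cite{JS}. What we add is a pair of accelerating fronts in the viscous strain. The first runs inward and creates the singularity. The second may, but need not, run outward from it.

The model is described in Section \ref{sec:model}. Section \ref{sec:pre} contains notation and a lemma on fronts, and Section \ref{sec:main} the assumptions and the statements. Sections \ref{sec:radial} and \ref{sec:sol} derive and solve a radial system. Theorems \ref{thm:main} and \ref{thm:neo} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

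\section{The finite-strain Poynting-Thomson model}\label{sec:model}

The state of a body $\Omega$ consists of its \emph{deformation} $y:\Omega\to\R^3$ and its \emph{viscous strain} $P:\Omega\to SL(3)$. The \emph{elastic strain} is $F_\el=\nabla y\,P^{-1}$. The stored energy and the dissipation potential are
\[
\E(y,P)=\int_\Omega W_\el(\nabla y\,P^{-1})+W_\vi(P)\dd X,\qquad
\frac12\int_\Omega|\dot PP^{-1}|^2\dd X .
\]
There are no body forces, and the boundary data do not depend on time. The quasistatic evolution is governed by \emph{elastic equilibrium} and the \emph{flow rule},
\begin{gather}
y(t)\ \text{minimizes}\ \E(\cdot,P(t)),\label{equil}\\
\dot PP^{-1}+\partial W_\vi(P)P^\top\ni F_\el^\top{\rm D}W_\el(F_\el).\label{flow}
\end{gather}
The subdifferential $\partial W_\vi$ includes the reactions to any constraint on $P$. The associated \emph{energy identity} is
\begin{equation}\label{energy}
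\E(y(t),P(t))+\int_0^t\!\!\int_\Omega|\dot PP^{-1}|^2\dd X\dd s=\E(y(0),P(0)).
\end{equation}

The system has no length scale, and its local rate of creep is set by the local stress. Suppose that $P$ is elongated in the hoop direction on a region $r_1<r<r_2$ around an axis. The stretch in the core $r<r_1$ is then amplified by a power of $r_2/r_1$, however small the elongation. Under a large stretch the core is unstable and develops the same elongation. This decreases $r_1$ and raises the stretch further. The times needed for successive halvings of $r_1$ are summable, which gives blow-up.

Suppose now that the state left behind by this front is only metastable. A nucleus of a softer state transfers load to its surroundings and converts them. Since rates are unbounded near the axis, the time for a nucleus to reach a given radius stays bounded as its size tends to zero. In the limit one obtains a second solution with the same data.

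\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use the Frobenius norm and the standard basis $e_1,e_2,e_3$. We write $X=(X',X_3)$, and $\operatorname{dev}$ denotes the trace-free part. A function on $\R^{3\times3}$ is \emph{polyconvex} if it is a convex lower semicontinuous function of the minors. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Inward fronts}
The following lemma is used for both theorems.

\begin{lemma}[Inward front]\label{lem:in}
Let $c,p,L>0$, $0<\delta\le\zeta_1$, and $0\le\varrho<a$. Let $\zeta,\Lambda\ge0$ be Borel functions on $[0,T]\times(\varrho,a]$, with $\zeta(\cdot,r)$ Lipschitz for each $r$. Assume that $\zeta(0,r)\ge\delta(r/a)^2$ and
\[
\partial_t\zeta\ge c\Lambda^p\zeta\ \text{ where }\zeta\le\zeta_1,\qquad
\Lambda(t,r)\ge L\exp\Big(c\int_r^a\min\{\zeta(t,s),\zeta_1\}\frac{{\rm d}s}{s}\Big).
\]
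Then $\zeta\ge\zeta_1$ on $[T_1,T]\times(\varrho,a]$, where $T_1=C(1+|\log\delta|)L^{-p}$ and $C=C(c,p,\zeta_1)$.
\end{lemma}

\begin{proof}
The first inequality shows that the condition $\zeta\ge\zeta_1$ persists once it holds at a given radius. Suppose that it holds for $r>2^{-j}a$ from time $s_j$ on; for $j=0$ we take $s_0=0$. Then $\Lambda\ge L2^{jc\zeta_1}$ for $r\le2^{-j}a$ and $t\ge s_j$. For $2^{-j-1}a<r\le2^{-j}a$ we have $\zeta(s_j,r)\ge\delta4^{-j-1}$. Hence $\zeta\ge\zeta_1$ at these radii from time
\[
s_{j+1}=s_j+\frac{\log(4^{j+1}\zeta_1/\delta)}{cL^p\,2^{jpc\zeta_1}}
\]
on. The sum of these increments is at most $T_1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Assumptions for the nonuniqueness theory}\label{sec:hyp}
Fix $p>3$ and $\kappa\ge0$. The body is the periodic cylinder $\Omega=B\times(\R/\mathbb Z)$, where $B$ is the unit disc. It is clamped in its natural configuration: admissible deformations are those with $y-{\rm id}\in W^{1,p}_0(\Omega;\R^3)$. The elastic energy density is
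\[
W_\el(F)=V(F)-\det F+1-\frac3p,\qquad
V(F)=\frac2p\Big(\frac{|Fe_1|^2+|Fe_2|^2}{2}\Big)^{p/2}+\frac1p|Fe_3|^p .
\]
It is frame indifferent and polyconvex, and it is coercive with $p$-growth. By the inequalities of Hadamard and Young it is nonnegative and vanishes exactly on $SO(3)$. Since $\det P=1$, the term $\int_\Omega\det F_\el=\int_\Omega\det\nabla y=|\Omega|$ is constant. As $V$ is strictly convex, \eqref{equil} has exactly one solution for each measurable $P$ with values in a compact subset of $SL(3)$.

The viscous energy density is
\[
W_\vi(P)=\tfrac\kappa2(|P|^2-3)\ \text{ if }P\in K,\qquad W_\vi(P)=\infty\ \text{ otherwise}.
\]
Here $K=\{\sP(z):z=z_1+iz_2\in\C,\ |z|\le\ell\}$ is a surface of revolution,
\[
\sP(z)=\begin{pmatrix}\varphi+z_1&z_2&0\\ z_2&\varphi-z_1&0\\0&0&(\varphi^2-|z|^2)^{-1}\end{pmatrix},\qquad\varphi=\varphi(|z|).
\]
Thus viscous shear in the cross section is accompanied by a prescribed dilation of the cross section. The number $\ell$ and the profile $\varphi$, with $\varphi(0)=1$, will be chosen in Section \ref{sec:radial}. The state $({\rm id},I)$ has zero energy and is a global minimizer of $\E$.

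Set
\[
f(z,F)=V(F\sP(z)^{-1})+\tfrac\kappa2|\sP(z)|^2,\qquad g(z)[\xi,\xi]=|({\rm D}\sP(z)\xi)\sP(z)^{-1}|^2,
\]
and let $N(z)$ be the normal cone to the disc $\{|z|\le\ell\}$. For $P=\sP(z)$, the flow rule \eqref{flow} reads
\begin{equation}\label{flowz}
g(z)\dot z+\partial_zf(z,\nabla y)+N(z)\ni0 .
\end{equation}

\begin{definition}[Solution]\label{def:sol}
A \emph{solution} on $[0,T]$ is a pair $(y,P)$ with $y\in L^\infty(0,T;W^{1,p})$ and $P=\sP(z)$, $z\in W^{1,1}(0,T;L^1)$, $|z|\le\ell$, such that \eqref{equil} holds for every $t$ and \eqref{flowz} holds almost everywhere. It is \emph{global} if it is a solution for every $T$.
\end{definition}

No symmetry is required in this definition.

\subsection{Blow-up and nonuniqueness}

\begin{theorem}[Blow-up and nonuniqueness]\label{thm:main}
Let $p>3$, $\kappa\ge0$, and $p\le m<\infty$. One can choose $\ell$ and $\varphi$ so that $K$ is smooth, $W_\vi$ is polyconvex, and the following holds. For every $\delta>0$ there is $P_0\in C^\infty(\overline\Omega;K)$, with $|P_0-I|\le\delta$ everywhere and $P_0=I$ for $|X'|\ge\delta$, having these properties.
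\begin{enumerate}[label={\rm(\roman*)}]
\item There is $T_*\in(0,\delta)$ such that all solutions with $P(0)=P_0$ coincide on $[0,T_*)$, are smooth on $[0,T_*)\times\overline\Omega$, and satisfy
\[
\int_0^{T_*}\|\nabla y(t)\|_{L^\infty}^p\dd t=\infty .
\]
\item There is a continuum of global solutions with $P(0)=P_0$ which are pairwise different on $[0,\delta]$. Each of them is Lipschitz in time with values in $W^{1,m}\times L^m$ and satisfies \eqref{energy}. For each of them, every $y(t)$ is a homeomorphism with $\det\nabla y\ge1/2$.
\item There are two sequences of smooth data converging to $P_0$ in $L^m$ whose solutions are unique, global, and smooth. These solutions converge in $W^{1,m}\times L^m$, for every $t$, to two different solutions with $P(0)=P_0$.
\end{enumerate}
\end{theorem}

The initial energy is at most $\E({\rm id},P_0)$, so it is arbitrarily small. By (ii), neither the energy identity nor any prescribed finite integrability of $\nabla y$ guarantees uniqueness in this class of materials. By (iii), the nonuniqueness cannot be blamed on Definition \ref{def:sol}: the map from data to smooth solutions has no continuous extension to $P_0$.

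\subsection{The isotropic neo-Hookean model}
Theorem \ref{thm:main} uses a specially chosen constraint $K$. Breakdown of classical solutions also occurs without one. Let now $\Omega$ be the unit ball, and
\[
W_\el(F)=\tfrac12(|F|^2-3)-\log\det F,\qquad W_\vi(P)=\tfrac\kappa2(|P|^2-3)\ \text{ on all of }SL(3).
\]
Writing equilibrium in its differential form, we consider
\begin{equation}\label{neo}
\operatorname{div}\big(\nabla y\,P^{-1}P^{-\top}-\nabla y^{-\top}\big)=0,\qquad
\dot PP^{-1}=\operatorname{dev}\big(F_\el^\top F_\el-\kappa PP^\top\big),
\end{equation}
with $y=\lambda X$ on $\partial\Omega$. A solution is \emph{classical} on $[0,T]$ if $y\in C([0,T];C^2(\overline\Omega))$, $P\in C^1([0,T];C^1(\overline\Omega))$, and $\det\nabla y>0$. It is \emph{radial} if $y$ and $P$ are $O(3)$-equivariant.

\begin{theorem}[Breakdown for the neo-Hookean model]\label{thm:neo}
Let $\kappa\ge0$ and $\lambda>1$.
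\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\delta>0$ there is a smooth radial $P_0$ with $|P_0-I|\le\delta$ from which a classical radial solution exists on some time interval, but none exists on $[0,\delta]$.
\item Assume that
\begin{equation}\label{thresh}
\lambda^2(\lambda^2-3)>3\kappa(\lambda^2+1).
\end{equation}
For all small $\delta>0$, a classical radial solution starts from
\[
P_0=\exp\big(\delta(|X|^2I-3X\otimes X)\big),
\]
but none exists on $[0,C|\log\delta|]$, where $C=C(\lambda,\kappa)$.
\end{enumerate}
\end{theorem}

We do not claim nonuniqueness for \eqref{neo}. Neither theorem concerns the compatible model of \cite{CKS}.

\section{Reduction to a radial system}\label{sec:radial}

In Sections \ref{sec:radial}--\ref{sec:proof1} we work in the setting of Section \ref{sec:hyp} and put $\gamma=1/(m(p+1))$. Note that $\gamma p\le1/2$. With $X'=re^{i\theta}$, we look for \emph{radial} states
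\begin{equation}\label{ansatz}
y=(\Lambda(r)X',X_3),\qquad z=-\zeta(r)e^{2i\theta}.
\end{equation}
In the cylindrical frame, with $\tau=(r\Lambda)'/\Lambda$,
\[
\nabla y=\operatorname{diag}(\tau\Lambda,\Lambda,1),\qquad P=\operatorname{diag}\big(\varphi-\zeta,\varphi+\zeta,(\varphi^2-\zeta^2)^{-1}\big).
\]
Consequently
\begin{equation}\label{fred}
f(z,\nabla y)=\Lambda^pw(\zeta,\varphi(\zeta),\tau)+U(\zeta),
\end{equation}
where
\begin{align*}
w(\zeta,\varphi,\tau)&=\frac2p\Big(\frac{\tau^2}{2(\varphi-\zeta)^2}+\frac1{2(\varphi+\zeta)^2}\Big)^{p/2},\\
U(\zeta)&=\frac1p(\varphi^2-\zeta^2)^p+\frac\kappa2\big(2\varphi^2+2\zeta^2+(\varphi^2-\zeta^2)^{-2}\big),\qquad\varphi=\varphi(\zeta).
\end{align*}

\subsection{Choice of the constraint}
At $(\zeta,\varphi,\tau)=(0,1,1)$ one computes
\[
w=\tfrac2p,\quad w_\tau=1,\quad w_{\tau\tau}=\tfrac p2,\quad w_\zeta=0,\quad w_{\zeta\zeta}=6,\quad w_{\tau\zeta}=2,\quad w_\varphi=-2 .
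\]
For $h$ near $0$, let $\mathsf t(\zeta,\varphi,h)$ be the solution $\tau$ of $w_\tau=1-h$ near $1$, and set
\[
\Phi(\zeta,\varphi,h)=w(\zeta,\varphi,\mathsf t)-(1-h)\mathsf t .
\]
The variable $h$ measures the loss of radial traction. We have $\Phi_h=\mathsf t$ and, at $(0,1,0)$,
\[
\mathsf t=1,\quad\mathsf t_h=-\tfrac2p,\quad\mathsf t_\zeta=-\tfrac4p,\quad
\Phi=\tfrac2p-1,\quad\Phi_\zeta=0,\quad\Phi_{\zeta\zeta}=6-\tfrac8p,\quad\Phi_\varphi=-2 .
\]
Hence the equation $\Phi(\zeta,\Theta,0)=\frac2p-1-G$ defines a smooth function $\Theta(\zeta,G)$ near $(0,0)$, and
\[
\Theta(\zeta,G)=1+c_*\zeta^2+\tfrac12G+O(|\zeta|^3+|\zeta G|+G^2),\qquad c_*=\tfrac32-\tfrac2p .
\]
We shall prescribe a function $G(\zeta)$ and define
\[
\varphi(\zeta)=\Theta(\zeta,G(\zeta)),\qquad\tau(\zeta,h)=\mathsf t(\zeta,\varphi(\zeta),h).
\]

\begin{lemma}[The profile]\label{lem:G}
There are $\ell,\eps,\eta>0$ and a smooth function $G$ on $J=[-\eta,\ell+\eta]$ such that, with $\zeta_j=j\ell/4$,
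\begin{enumerate}[label={\rm(G\arabic*)}]
\item $G(0)=G'(0)=0<G''(0)$, $G'>0$ on $(0,\zeta_1]$, and $0\le G<11\eps$ on $J$;
\item $G<\eps$ on $[0,\zeta_2]$ and $G'(\zeta_2)<-6\eps$;
\item $G'>-7\eps$ on $[0,\zeta_3]$, $G'(\zeta_3)>0$, $G>10\eps$ on $[\zeta_3,\ell]$, and $G'(\ell)<-56\eps$;
\item $|\tau-1|<\gamma$, $3/p<-\tau_\zeta<5/p$, and $\tau_h<0$ on $J\times[0,11p\eps]$;
\item $\varphi$ is an even polynomial near $0$, $|\varphi'|<1$ and $\varphi>|\zeta|$ on $J$, $U'(0)=0$, $U'(\zeta_2)>0$, and $U'(\ell)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $G\equiv0$. Then $\varphi'(0)=0$ and
\[
U(\zeta)=U(0)+(2-4/p+2\kappa)\zeta^2+O(|\zeta|^3).
\]
We can therefore fix $\ell$ so small that all the strict inequalities in (G4) and (G5) hold for $\zeta\in[0,\ell]$ and $h=0$. They persist if $h$ and $\|G\|_{C^1}$ are small.

Next choose a smooth function $G_1$, equal to $\zeta^2$ near $0$ and positive on $(0,\ell]$, which satisfies (G1)--(G3) on $[0,\ell]$ with $\eps=1$. It rises to a value below $1$, has a short dip with slope $-13/2$ at $\zeta_2$, rises above $10$, and ends with a short steep descent.

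Define $G_*$ near $0$ by $\Theta(\zeta,G_*(\zeta))=1+(c_*+1)\zeta^2$, so that $G_*=2\zeta^2+O(|\zeta|^3)$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$, and supported in $\{|\zeta|<\eps^2\}$. Set
\[
G(0)=0,\qquad G'=\chi G_*'+(1-\chi)\eps G_1' .
\]
Then $\|G-\eps G_1\|_{C^1}\le C\eps^2$, $G'>0$ on $(0,\zeta_1]$, and $\varphi=1+(c_*+1)\zeta^2$ near $0$. All the claims follow on taking first $\eps$ and then $\eta$ small.
\end{proof}

This fixes $K$. It is smooth because $\varphi$ is even near $0$.

\begin{lemma}\label{lem:poly}
The function $W_\vi$ is polyconvex.
\end{lemma}

\begin{proof}
It suffices to show that $P\in K$ whenever the minors of $P$ are the averages of the minors of $\sP(z)$ under a probability measure $\nu$. We use the determinant argument of \cite{Sverak}. Let $\sP'$ be the upper left $2\times2$ block of $\sP$. Then $\det\int\sP'\dd\nu=\int\det\sP'\dd\nu$, and hence
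\[
0=\iint\det\big(\sP'(z)-\sP'(\tilde z)\big)\dd\nu\dd\nu
=\iint\big(\varphi(|z|)-\varphi(|\tilde z|)\big)^2-|z-\tilde z|^2\dd\nu\dd\nu .
\]
Since $|\varphi'|<1$, the integrand is negative for $z\ne\tilde z$. So $\nu$ is a Dirac mass.
\end{proof}

\subsection{The radial system}
Define $k$ and $b$ by
\[
k(\zeta,h)=\int_0^1\big(p\tau(\zeta,sh)-p+2\big)\dd s,\qquad b(\zeta,h)=-\int_0^1\tau_\zeta(\zeta,sh)\dd s .
\]
By (G4),
\begin{equation}\label{kb}
1\le k\le3,\qquad1\le\partial_h(kh)\le3,\qquad3/p\le b\le5/p .
\end{equation}
Let $\mu(\zeta)=1/g(-\zeta)[1,1]>0$. The \emph{radial system} for $\zeta(t,r)$, $0<r\le1$, is
\begin{align}
\partial_t\zeta&=\mathcal F(\zeta,h,\Lambda):=\mu(\zeta)\big[\Lambda^p\big(G'(\zeta)+b(\zeta,h)h\big)-U'(\zeta)\big],\label{R1}\\
r\partial_rh&=pG(\zeta)-k(\zeta,h)h,\qquad0\le h\le11p\eps,\label{R2}\\
r\partial_r\log\Lambda&=\tau(\zeta,h)-1,\qquad\Lambda(t,1)=1.\label{R3}
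\end{align}
A solution is a Borel function $\zeta$ with values in $[0,\ell]$, Lipschitz in $t$ for each $r$, which satisfies \eqref{R1} with $h$ and $\Lambda$ given by the next lemma.

\begin{lemma}[Elastic response]\label{lem:h}
For every Borel function $\zeta:(0,1]\to J$, problem \eqref{R2}--\eqref{R3} has a unique solution, and $r^\gamma\le\Lambda\le r^{-\gamma}$. Moreover,
\begin{equation}\label{hbound}
\frac p{r^3}\int_0^rG(\zeta(s))s^2\dd s\le h(r)\le p\sup_{(0,r)}G(\zeta).
\end{equation}
For two such functions $\zeta,\tilde\zeta$ one has
\begin{equation}\label{hlip}
|h-\tilde h|(r)\le\frac Cr\int_0^r|\zeta-\tilde\zeta|\dd s,\qquad
\Big|\log\frac{\Lambda}{\tilde\Lambda}\Big|(r)\le C\int_r^1\big(|\zeta-\tilde\zeta|+|h-\tilde h|\big)\frac{{\rm d}s}s .
\end{equation}
If $\zeta\ge0$, then $\Lambda$ is nonincreasing and
\begin{equation}\label{amp}
\Lambda(r)\ge\Lambda(a)\exp\Big(\frac3p\int_r^a\zeta(s)\frac{{\rm d}s}s\Big)\qquad\text{for }r\le a\le1 .
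\end{equation}
\end{lemma}

\begin{proof}
Put $H(\zeta,h)=pG(\zeta)+(3-k)h$. For bounded $h$, equation \eqref{R2} is equivalent to
\begin{equation}\label{fix}
h(r)=\int_0^1H\big(\zeta(sr),h(sr)\big)s^2\dd s .
\end{equation}
By \eqref{kb} we have $pG\le H\le pG+2h$ and $0\le H_h\le2$. So the right-hand side of \eqref{fix} is a contraction, with constant $2/3$, on functions with values in $[0,11p\eps]$. The same inequalities give \eqref{hbound}.

The difference $d=h-\tilde h$ is bounded and satisfies $rd'+\tilde kd=O(|\zeta-\tilde\zeta|)$ with $\tilde k\ge1$. This gives the first estimate in \eqref{hlip}. The remaining claims follow from \eqref{R3} and (G4), which for $\zeta\ge0$ yields $\tau(\zeta,h)\le\tau(\zeta,0)\le1-3\zeta/p$.
\end{proof}

We next collect the sign information on $\mathcal F$. There are $c_0,C_0,L_0>0$ such that, for $h\in[0,11p\eps]$ and $\Lambda>0$,
\begin{enumerate}[label={\rm(B\arabic*)}]
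\item if $\zeta\in[0,\zeta_1]$, then $\mathcal F\ge-C_0\zeta$, and $\mathcal F\ge c_0\Lambda^p\zeta$ when $\Lambda\ge L_0$;
\item $\mathcal F<0$ if $\zeta=\ell$, and also if $\zeta=\zeta_2$ and $h\le p\eps$;
\item $\mathcal F>0$ if $\zeta=\zeta_3$ and $\Lambda\ge L_0$;
\item $\mathcal F\ge c_0\Lambda^p$ if $\zeta\in[0,\zeta_3]$, $h\ge3p\eps$, and $\Lambda\ge L_0$.
\end{enumerate}
Indeed, (B1) follows from $bh\ge0$, $G'\ge c\zeta$, and $|U'|\le C\zeta$ on $[0,\zeta_1]$. In the two cases of (B2) we have $bh\le55\eps$ and $bh\le5\eps$, respectively, so that $G'+bh<0<U'$. Property (B3) follows from $G'(\zeta_3)>0$. In (B4) we have $G'+bh\ge-7\eps+9\eps$.

\subsection{Return to the full problem}

\begin{proposition}\label{prop:lift}
Every solution of the radial system defines, through \eqref{ansatz}, a solution in the sense of Definition \ref{def:sol}, with zero reaction in \eqref{flowz}. This solution is Lipschitz in time with values in $W^{1,m}\times L^m$ and satisfies \eqref{energy}. Each $y(t)$ is a homeomorphism with $\det\nabla y\ge1/2$.
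\end{proposition}

\begin{proof}
Since $\Phi_h=\mathsf t$, the definition of $\varphi$ gives
\begin{equation}\label{Psi}
\Phi(\zeta,\varphi(\zeta),h)=\frac2p-1-G(\zeta)+\int_0^h\tau(\zeta,s)\dd s .
\end{equation}

\emph{Equilibrium.} Put $q=1-h=w_\tau$. By \eqref{fred}, the stress $\sigma=\partial_Ff(z,\nabla y)$ is diagonal in the cylindrical frame and independent of $X_3$, with
\[
\sigma_{rr}=\Lambda^{p-1}q,\qquad\sigma_{\theta\theta}=\Lambda^{p-1}(pw-\tau q).
\]
Away from the axis, $\operatorname{div}\sigma=0$ means $(r\sigma_{rr})'=\sigma_{\theta\theta}$. By \eqref{R3}, this is
\[
rq'=p(w-\tau q)+(p-2)q=p\Phi+(p-2)q,
\]
which by \eqref{Psi} is \eqref{R2}. We have $|\nabla y|\le Cr^{-\gamma}$ and $|\sigma|\le Cr^{-\gamma(p-1)}$. Thus $y\in W^{1,p}$ and $r|\sigma|\to0$ at the axis, so $\operatorname{div}\sigma=0$ weakly in $\Omega$. Convexity of $V$ gives \eqref{equil}.

\emph{Flow rule.} The functions $f$ and $g$ are invariant under conjugation by $O(2)$ acting on $X'$, so it suffices to consider $\theta=0$. The reflection $\operatorname{diag}(1,-1,1)$ fixes $\nabla y$ and sends $z$ to its complex conjugate. Hence $\partial_{z_2}f=0$ and $g_{12}=0$ at the point under consideration. By \eqref{fred}, the flow rule with zero reaction reduces to
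\[
\mu^{-1}\partial_t\zeta=-\Lambda^p(w_\zeta+w_\varphi\varphi')-U' .
\]
Here $w_\zeta+w_\varphi\varphi'$ is the derivative of \eqref{Psi} in $\zeta$ at fixed $h$, namely $-G'-bh$. This is \eqref{R1}.

\emph{Regularity.} Equation \eqref{R1} gives $|\partial_t\zeta|\le Cr^{-\gamma p}$. By \eqref{hlip}, then,
\begin{equation}\label{tlip}
|\partial_t\zeta|+|\partial_th|+|\partial_t\log\Lambda|\le Cr^{-\gamma p},\qquad|\partial_t\nabla y|\le Cr^{-\gamma(p+1)}=Cr^{-1/m}.
\end{equation}
These bounds belong to $L^m(\Omega)$. They also justify differentiating the energy under the integral:
\[
\frac{\rm d}{{\rm d}t}\E=\int_\Omega\sigma:\nabla\dot y+\partial_zf\cdot\dot z\dd X=-\int_\Omega g(z)[\dot z,\dot z]\dd X .
\]
This is \eqref{energy}. Finally, $r\mapsto r\Lambda$ increases strictly from $0$ to $1$, and $\det\nabla y=\tau\Lambda^2\ge1-\gamma$.
\end{proof}

\section{Solutions of the radial system}\label{sec:sol}

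\subsection{Existence and compactness}
We call a Borel function $\zeta^0:(0,1]\to[0,\ell]$ \emph{hollow} if it vanishes on some interval $(0,\varrho]$.

\begin{lemma}\label{lem:exist}
\begin{enumerate}[label={\rm(\roman*)}]
\item Every hollow datum gives rise to a global solution of the radial system with bounded $\Lambda$. If $\zeta^0\le\zeta_2$, then $\zeta\le\zeta_2$ for all times.
\item Let $\zeta_n$ be global solutions whose data converge pointwise. Then a subsequence converges pointwise, together with $h_n$ and $\Lambda_n$, to a global solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\zeta=0$ on $(0,\varrho]$, then $h=0$, $\tau=1$, and $\mathcal F=0$ on this interval, and $\Lambda\le\varrho^{-\gamma}$ everywhere. Consider the bounded Borel functions vanishing on $(0,\varrho]$, with the supremum norm. By \eqref{hlip}, equation \eqref{R1} is a Lipschitz ordinary differential equation on the subset of functions with values in $J$. By (B1) and (B2) the values cannot leave $[0,\ell]$, so the solution is global.

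Let $\zeta^0\le\zeta_2$. By (G2), $G<\eps$ on $[0,\zeta_2+\eta']$ for some $\eta'>0$. As long as $\sup\zeta\le\zeta_2+\eta'$, we have $h\le p\eps$ by \eqref{hbound}, and (B2) prevents $\zeta$ from crossing $\zeta_2$. Since $\sup\zeta$ is continuous in time, $\zeta\le\zeta_2$ for all times.

(ii) By \eqref{R2}, \eqref{R3}, and \eqref{tlip}, the functions $h_n$ and $\log\Lambda_n$ are locally bounded and locally Lipschitz on $[0,\infty)\times(0,1]$, uniformly in $n$. A subsequence converges locally uniformly. For each $r$, continuous dependence for the scalar equation \eqref{R1} then gives convergence of $\zeta_n(\cdot,r)$. Dominated convergence lets us pass to the limit in \eqref{fix} and in the integral form of \eqref{R3}.
\end{proof}

\subsection{Uniqueness while the stretch is bounded}

\begin{proposition}[Weak-strong uniqueness]\label{prop:ws}
Let $(\bar y,\sP(\bar z))$ come from a solution of the radial system with $\Lambda$ bounded on $[0,T]\times(0,1]$. Then it is the only solution on $[0,T]$, in the sense of Definition \ref{def:sol}, with its initial datum.
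\end{proposition}

\begin{proof}
Let $(y,\sP(z))$ be another one. Put $F=\nabla y$, $\bar F=\nabla\bar y$, $e=z-\bar z$, and $d=|F-\bar F|^2+|F-\bar F|^p$. The first two columns of $\bar F\sP(z)^{-1}$, and also the third, are bounded and bounded away from zero. The usual inequalities for $|\cdot|^p$ therefore give
\begin{gather*}
\big(\partial_Ff(z,F)-\partial_Ff(z,\bar F)\big):(F-\bar F)\ge cd,\qquad
|\partial_Ff(z,\bar F)-\partial_Ff(\bar z,\bar F)|\le C|e|,\\
|\partial_zf(z,F)-\partial_zf(\bar z,\bar F)|\le C\big(|e|+|F-\bar F|+|F-\bar F|^p\big).
\end{gather*}
Test the difference of the two Euler-Lagrange equations with $y-\bar y$. The first two inequalities yield $\int_\Omega d\le C\int_\Omega|e|^2$.

For almost every $(t,X)$, $\dot z$ is orthogonal to $N(z)$. Hence \eqref{flowz} gives $|\dot z|\le C|\partial_zf(z,F)|\le C(1+d)$. Moreover, $\dot{\bar z}$ is bounded, and $n\cdot e\ge0$ for $n\in N(z)$. Subtracting the two flow rules, and using that $e$ is bounded, we obtain
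\[
\tfrac12\partial_t\big(g(z)[e,e]\big)\le-\big(\partial_zf(z,F)-\partial_zf(\bar z,\bar F)\big)\cdot e+C(1+d)|e|^2\le C(|e|^2+d).
\]
Integration over $\Omega$ and Gronwall's lemma give $e=0$, and then $y=\bar y$.
\end{proof}

\subsection{Smooth solutions}
We call a radial datum \emph{smooth} if it is a smooth function of $u=r^2\in[0,1]$ that vanishes at $u=0$ and takes values in $[0,\ell]$.

\begin{proposition}[Continuation criterion]\label{prop:smooth}
A smooth datum gives rise to a solution of the radial system on a maximal interval $[0,T_*)$, for which $(y,P)$ is smooth on $[0,T_*)\times\overline\Omega$. If $T_*<\infty$, then
\[
\int_0^{T_*}\Lambda(t,0)^p\dd t=\infty .
\]
\end{proposition}

\begin{proof}
We regard all functions as functions of $u$ and write $\|\cdot\|_j$ for the norm of $C^j([0,1])$. Let $j\ge1$, and let $\zeta\in C^j$ satisfy $\zeta(0)=0$ and take values in the interior of $J$. Equation \eqref{fix} becomes
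\[
h(u)=\int_0^1H(\zeta,h)(s^2u)\,s^2\dd s .
\]
When it is differentiated $i\le j$ times, $\partial_u^ih$ enters the right-hand side linearly, through an operator of norm at most $2/3$. By induction on $i$, the Picard iterates converge in $C^j$ and the linearized equation is uniquely solvable in $C^j$. By the implicit function theorem, $\zeta\mapsto h$ is smooth in $C^j$. The differentiated equations also give
\begin{equation}\label{tame}
\|\partial_uh\|_0\le C\|\partial_u\zeta\|_0,\qquad\|h\|_j\le C_j(1+\|\zeta\|_j)\quad\text{for }j\ge2,
\end{equation}
where $C_j$ depends only on a bound for $\|\zeta\|_{j-1}$.

Since $h=0$ and $\tau=1$ at $u=0$, equation \eqref{R3} can be written as
\[
\partial_u\log\Lambda=\frac{\tau-1}{2u}=\frac12\int_0^1(\partial_u\tau)(su)\dd s .
\]
So $\log\Lambda$ also depends smoothly on $\zeta$ and satisfies \eqref{tame}. Finally, $\mathcal F$ vanishes at $u=0$. Thus \eqref{R1} is a smooth ordinary differential equation in $\{\zeta\in C^j:\zeta(0)=0\}$. Its solution stays in $[0,\ell]$ by (B1) and (B2).

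As $1\le\Lambda\le\Lambda(t,0)$, the estimates \eqref{tame} give
\[
\|\partial_t\partial_u\zeta\|_0\le C\Lambda(t,0)^p\|\partial_u\zeta\|_0,\qquad\|\partial_t\zeta\|_j\le C_j(1+\|\zeta\|_j)\quad\text{for }j\ge2 .
\]
By Gronwall's lemma and induction on $j$, every norm $\|\zeta\|_j$ stays bounded on any finite interval on which $\Lambda(t,0)^p$ is integrable. This proves the criterion and shows that $T_*$ does not depend on $j$. Smoothness in $X$ follows from $y=(\Lambda X',X_3)$ and $z=-(\zeta/u)(X_1+iX_2)^2$.
\end{proof}

Together with Lemma \ref{lem:exist} and Proposition \ref{prop:ws}, this shows that a smooth hollow datum has a unique solution, which is global and smooth.

\section{Blow-up and nonuniqueness: Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\subsection{The initial datum}
We may assume that $\delta\le\zeta_1$, and it suffices to achieve $|P_0-I|\le C\delta$. Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $a\in(0,\delta/2)$ to be chosen, define $P_0$ through \eqref{ansatz} and
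\[
\zeta^0(r)=\delta\,\chi(r/\delta)\,\frac{r^2}{r^2+a^2} .
\]
This datum is smooth. It satisfies $\zeta^0\ge\delta/2$ on $[a,\delta/2]$ and $\zeta^0\ge(\delta/2)(r/a)^2$ on $(0,a]$.

Put $t_1=\min\{\delta,C_0^{-1}\log2\}$. By (B1), the inequality
\begin{equation}\label{outer}
\zeta(t,\cdot)\ge e^{-C_0t}\zeta^0\quad\text{on }[a,1]
\end{equation}
is propagated forward in time by every solution of the radial system. For $t\le t_1$ it implies $\zeta\ge\delta/4$ on $[a,\delta/2]$. Hence, by \eqref{amp},
\begin{equation}\label{L}
\Lambda(t,r)\ge\Lambda(t,a)\ge L:=\Big(\frac\delta{2a}\Big)^{3\delta/(4p)}\qquad\text{for }r\le a,\ t\le t_1 .
\end{equation}
Let $T_1=C(1+|\log(\delta/2)|)L^{-p}$ be the time given by Lemma \ref{lem:in} with $c=\min\{c_0,3/p\}$. We fix $a$ so small that $L\ge L_0$ and $T_1<t_1$. By (B1), \eqref{amp}, and Lemma \ref{lem:in}, every solution satisfies, for every $\varrho\in[0,a)$,
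\begin{equation}\label{inward}
\zeta(0,\cdot)\ge\zeta^0\ \text{ on }(\varrho,1]\quad\Longrightarrow\quad\zeta\ge\zeta_1\ \text{ on }[T_1,t_1]\times(\varrho,a].
\end{equation}

\subsection{Blow-up}
Let $\varrho_n\to0$. Take smooth hollow data $\zeta_n^0\le\zeta^0$ which agree with $\zeta^0$ for $r\ge\varrho_n$. By Lemma \ref{lem:exist}, a subsequence of their solutions converges to a global solution $\bar\zeta$ with datum $\zeta^0$, and
\begin{equation}\label{low}
\bar\zeta\le\zeta_2\quad\text{for all }t\text{ and }r .
\end{equation}
By \eqref{inward} with $\varrho=0$ and \eqref{amp}, the corresponding stretch satisfies
\[
\bar\Lambda(T_1,r)\ge L(a/r)^{3\zeta_1/p}\qquad\text{for }r\le a,
\]
so it is unbounded.

Let $[0,T_*)$ be the maximal interval of the smooth solution with datum $\zeta^0$. By Proposition \ref{prop:ws}, every solution with $P(0)=P_0$ agrees with the smooth one on $[0,T_*)$. This applies to the solution given by $\bar\zeta$, so $T_*\le T_1<\delta$. Proposition \ref{prop:smooth} now gives (i).

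\subsection{The outward front}

\begin{lemma}[Outward front]\label{lem:out}
Let $t_0<t_1$ and $0<\varrho<a$. Let $\zeta$ solve the radial system on $[t_0,t_1]$, and assume that at time $t_0$ it satisfies \eqref{outer} and
\[
\zeta\ge\zeta_1\ \text{ on }(\varrho/10,a],\qquad\zeta\ge\zeta_3\ \text{ on }(\varrho/10,\varrho].
\]
Then, with $C_1$ independent of $\varrho$ and $t_0$,
\[
\zeta(t,r)\ge\zeta_3\qquad\text{whenever }\ \varrho/10<r\le a\ \text{ and }\ t_0+C_1(r/a)^{3\zeta_1}\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{L}, $\Lambda\ge L_0$ on $[t_0,t_1]\times(0,a]$. By (B1) and (B3), each of the conditions $\zeta\ge\zeta_1$ and $\zeta\ge\zeta_3$ therefore persists at any radius $r\le a$ where it holds. In particular, \eqref{amp} gives
\begin{equation}\label{fast}
\Lambda(t,r)^p\ge(a/r)^{3\zeta_1}\qquad\text{for }\varrho/10<r\le a .
\end{equation}

Put $\vartheta=1.03$ and $R_j=\vartheta^j\varrho$. Suppose that $R_j<a$ and that $\zeta\ge\zeta_3$ on $(\varrho/10,R_j]$ from time $s_j$ on. For $j=0$ this holds with $s_0=t_0$. Then $G(\zeta)>10\eps$ on $(R_j/10,R_j]$ by (G3). For $t\ge s_j$ and $R_j<r\le R_{j+1}$, the lower bound in \eqref{hbound} gives
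\[
h(t,r)\ge\frac{10}3\cdot\frac{0.999}{\vartheta^3}\,p\eps\ge3p\eps .
\]
By (B4) and \eqref{fast}, at those of these radii with $r\le a$ we have
\[
\partial_t\zeta\ge c_0(a/R_{j+1})^{3\zeta_1}
\]
until $\zeta$ reaches $\zeta_3$. We may thus take
\[
s_{j+1}=s_j+\frac{\zeta_3}{c_0}\Big(\frac{R_{j+1}}a\Big)^{3\zeta_1}.
\]
The increments form a geometric progression. For $R_j<r\le R_{j+1}$ we obtain $s_{j+1}-t_0\le C_1(r/a)^{3\zeta_1}$.
\end{proof}

\subsection{A continuum of solutions}
Fix $t_0\in[T_1,t_1)$. Solve the radial system from time $t_0$ with the hollow data
\[
0\ \text{ on }(0,\varrho_n/10],\qquad\zeta_3\ \text{ on }(\varrho_n/10,\varrho_n],\qquad\bar\zeta(t_0,\cdot)\ \text{ on }(\varrho_n,1].
\]
These data converge pointwise to $\bar\zeta(t_0,\cdot)$. By Lemma \ref{lem:exist}, a subsequence of the solutions converges to a solution starting from $\bar\zeta(t_0,\cdot)$. Joining it to $\bar\zeta$ on $[0,t_0]$, we get a global solution $\zeta^{t_0}$ with datum $\zeta^0$.

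By \eqref{outer} and \eqref{inward} for $\bar\zeta$, Lemma \ref{lem:out} applies to each approximation with $\varrho_n<a$. In the limit,
\begin{equation}\label{high}
\zeta^{t_0}(t,r)\ge\zeta_3\qquad\text{if }0<r\le a\ \text{ and }\ t_0+C_1(r/a)^{3\zeta_1}\le t\le t_1 .
\end{equation}
Let $t_0<t_0'<t_1$ and $t\in(t_0,t_0')$. Then $\zeta^{t_0}(t,\cdot)\ge\zeta_3$ near the axis, whereas $\zeta^{t_0'}(t,\cdot)=\bar\zeta(t,\cdot)\le\zeta_2$ by \eqref{low}. The solutions $\zeta^{t_0}$ are therefore pairwise different, and Proposition \ref{prop:lift} gives (ii).

\subsection{Limits of smooth solutions}
The first sequence in (iii) is the one that defines $\bar\zeta$. For the second, take smooth hollow data $\tilde\zeta_n^0$ such that
\[
\tilde\zeta_n^0=\zeta_3\ \text{ on }[\varrho_n/10,\varrho_n],\qquad
\tilde\zeta_n^0\ge\zeta^0\ \text{ on }[\varrho_n,2\varrho_n],\qquad
\tilde\zeta_n^0=\zeta^0\ \text{ on }[2\varrho_n,1].
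\]
The solutions of both sequences are unique, global, and smooth, by the last remark of Section \ref{sec:sol}.

Let $n$ be large. By \eqref{L} and (B3), $\tilde\zeta_n\ge\zeta_3$ on $[\varrho_n/10,\varrho_n]$ up to time $t_1$. By \eqref{inward}, $\tilde\zeta_n(T_1,\cdot)\ge\zeta_1$ on $(\varrho_n/10,a]$. So Lemma \ref{lem:out} applies with $t_0=T_1$. A subsequence of $\tilde\zeta_n$ then converges to a solution with datum $\zeta^0$ which satisfies \eqref{high} with $t_0=T_1$. By \eqref{low}, it differs from $\bar\zeta$.

For both sequences, $\nabla y_n$ and $P_n$ converge pointwise and are dominated by $Cr^{-\gamma}\in L^m(\Omega)$. This gives the convergences in (iii) and completes the proof. \qed

\section{The neo-Hookean model: Proof of Theorem \ref{thm:neo}}\label{sec:proof2}

\subsection{Local existence}
Call a smooth solution $(y,P)$ of the first equation in \eqref{neo} a \emph{tensile equilibrium} if all singular values of $F_\el$ exceed $1$ on $\overline\Omega$. We have
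\[
{\rm D}^2W_\el(F)[A,A]=|A|^2+\operatorname{tr}\big((F^{-1}A)^2\big),
\]
which is positive definite at such $F$. By the Lax-Milgram lemma and Schauder theory for elliptic systems \cite{ADN}, the linearized Dirichlet problem at a tensile equilibrium is an isomorphism from $\{v\in C^{2,1/2}:v|_{\partial\Omega}=0\}$ to $C^{0,1/2}$.

The implicit function theorem then expresses $y\in C^{2,1/2}$ locally as a smooth function of $P\in C^{1,1/2}$. The flow rule becomes an ordinary differential equation in $C^{1,1/2}$. Hence a classical solution starts from every tensile equilibrium. By local uniqueness, it is radial if the equilibrium is radial.

\subsection{A bound on the radial traction}
Let now $r=|X|$. A radial state has the form $y=\Lambda(r)X$, with $P$ having the eigenvalue $e^{-2\zeta}$ in the radial direction and $e^\zeta$ in the two hoop directions. Continuity of $P$ forces $\zeta(0)=0$. Put
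\[
Y=r\Lambda,\qquad\tau=Y'/\Lambda,\qquad\alpha=e^{4\zeta},\qquad\omega=\Lambda^{-2}.
\]
Up to a constant, the elastic energy density is
\[
\tfrac12\alpha Y'^2+\alpha^{-1/2}\Lambda^2-\log(Y'\Lambda^2).
\]
It is strictly convex in $(Y',\Lambda)\in(0,\infty)^2$. So for given $P$ and $\lambda$ there is at most one classical radial equilibrium. With the traction $S=\alpha Y'-1/Y'$, system \eqref{neo} reads
\begin{align}
(r^2S)'&=2r\big(\alpha^{-1/2}\Lambda-1/\Lambda\big),\label{N1}\\
3\partial_t\zeta&=\Lambda^2\big(\alpha^{-1/2}-\alpha\tau^2\big)-\kappa\big(e^{2\zeta}-e^{-4\zeta}\big).\label{N2}
\end{align}
For $\omega\in[0,1]$, let $\tau_*(\zeta,\omega)$ be the positive root of
\[
\alpha\tau_*^2=\tau_*+\omega(1-\tau_*).
\]
It is decreasing in $\zeta$, with $\tau_*(0,\omega)=1$ and $\partial_\zeta\tau_*(0,\omega)=-4/(1+\omega)$.

\begin{lemma}\label{lem:trac}
A classical radial solution of \eqref{N1} with $\Lambda>1$ on $[0,R]$ satisfies $\tau\le\tau_*(\zeta,\omega)$ there.
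\end{lemma}

\begin{proof}
The function
\[
D=S-\Lambda+1/\Lambda=\Lambda(\alpha\tau-\omega/\tau-1+\omega)
\]
has the sign of $\tau-\tau_*$. By \eqref{N1},
\[
rD'+2D=\Lambda\,\beta(\tau),\qquad\beta(\tau):=2(\alpha^{-1/2}-1)+(1+\omega)(1-\tau).
\]
Put $s=\sqrt\alpha\,\tau_*$. Then $s^2=\tau_*+\omega(1-\tau_*)$ lies between $\tau_*$ and $1$, and
\[
\beta(\tau_*)=(s-1)(s+1-2\tau_*/s).
\]
If $\tau_*\le1$, then $s\le1$ and $s+1\ge2s\ge2\tau_*/s$. If $\tau_*\ge1$, all three inequalities are reversed. In both cases $\beta(\tau_*)\le0$. As $\beta$ is decreasing, $(r^2D)'\le0$ wherever $D>0$. Since $r^2D$ vanishes at $r=0$, we conclude that $D\le0$.
\end{proof}

\subsection{A priori bounds}
Consider a classical radial solution on a ball of radius $R$, with $\Lambda(t,R)=\lambda>1$, starting from a tensile equilibrium with $\zeta\ge0$. Initially $\Lambda>1$. As long as this holds, Lemma \ref{lem:trac} and \eqref{N2} give
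\[
3\partial_t\zeta\ge\Lambda^2\mathcal G(\zeta,\omega),\qquad
\mathcal G(\zeta,\omega):=\alpha^{-1/2}-\alpha\tau_*^2-\kappa\omega\big(e^{2\zeta}-e^{-4\zeta}\big).
\]
The function $\mathcal G$ is smooth, and
\[
\mathcal G(0,\omega)=0,\qquad\partial_\zeta\mathcal G(0,\omega)=2\,\frac{1-3\omega}{1+\omega}-6\kappa\omega .
\]
Thus $\zeta\ge0$ is preserved. It follows that $\tau\le1$, and so $\Lambda\ge\lambda$. By continuity, these bounds hold throughout the life of the solution.

The derivative $\partial_\zeta\mathcal G(0,\omega)$ decreases in $\omega$, and it is positive at $\omega=\lambda^{-2}$ exactly when \eqref{thresh} holds. Fix any $L_0>1$ which satisfies \eqref{thresh} in place of $\lambda$. There are then $\zeta_1,c,C_0>0$, depending only on $L_0$ and $\kappa$, such that for $\zeta\le\zeta_1$
\begin{equation}\label{NB}
\partial_t\zeta\ge-C_0\zeta,\qquad\partial_t\zeta\ge c\Lambda^2\zeta\ \text{ if }\Lambda\ge L_0 .
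\end{equation}
For all $\zeta\ge0$ we also have
\begin{equation}\label{NA}
r\partial_r\log\Lambda=\tau-1\le\tau_*-1\le-c\min\{\zeta,\zeta_1\}.
\end{equation}

\subsection{Conclusion}
(ii) The datum corresponds to $\zeta^0=\delta r^2$. For small $\delta$, the implicit function theorem at $(\lambda X,I)$ gives a radial tensile equilibrium, and hence a local solution. Every classical radial solution with this datum starts from the same equilibrium. Take $L_0=\lambda$. By \eqref{NB} and \eqref{NA}, Lemma \ref{lem:in} applies with $p=2$, $a=1$, and $L=\lambda$. If the solution existed up to time $T_1\le C|\log\delta|$, we would have $\zeta(T_1,\cdot)\ge\zeta_1$ on $(0,1]$. This contradicts the continuity of $P$ at the origin.

(i) Let $\zeta^0=\delta r^2/(1+r^2)$ for all $r\ge0$, with $\delta<\min\{\zeta_1,\log\lambda\}$. We first construct an equilibrium with a large central stretch.

On the unit ball, prescribe $y=MX$ at the boundary, where $M\ge2\lambda$. The map $\hat y=y/M$ must solve
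\[
\operatorname{div}\big(\nabla\hat y\,P^{-1}P^{-\top}-M^{-2}\nabla\hat y^{-\top}\big)=0,\qquad\hat y=X\ \text{ on the boundary}.
\]
The parameter $M^{-2}$ lies in the compact interval $[0,1/4]$. The implicit function theorem therefore gives a smooth radial solution with $\Lambda>\lambda$, provided $\delta$ is small independently of $M$. We fix such a $\delta$.

Extend this solution to $r>1$ by solving \eqref{N1}. This is a regular system for $(Y,S)$, since $Y'>0$ is a smooth function of $\alpha$ and $S\in\R$. It can be continued as long as $\Lambda\ge\lambda$. By Lemma \ref{lem:trac}, $r\partial_r\log\Lambda\le-c\delta/2$ for $r\ge1$. So $\Lambda$ reaches the value $\lambda$ at a finite radius $R$. Since $Y$ is increasing, $R\ge M/\lambda$.

On the ball of radius $R$, the elastic hoop stretch satisfies $\Lambda e^{-\zeta^0}\ge\lambda e^{-\delta}>1$. Then \eqref{N1} gives $S>0$, which says that the elastic radial stretch $\sqrt\alpha\,Y'$ exceeds $1$. We have thus found a tensile equilibrium, and a classical radial solution starts from it.

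Let $t_1=\min\{\delta,C_0^{-1}\log2\}$, and suppose that a classical radial solution with this datum exists on $[0,t_1]$. By \eqref{NB}, $\zeta\ge\delta/4$ on $[0,t_1]\times[1,R]$. By \eqref{NA}, then,
\[
\Lambda(t,1)\ge L:=R^{c\delta/4}\qquad\text{for }t\le t_1 .
\]
For $M$ large we have $L\ge L_0$, and the time $T_1$ of Lemma \ref{lem:in}, with $p=2$, $a=1$, and $\delta/2$ in place of $\delta$, is less than $t_1$. This again contradicts continuity at the origin.

Finally, the change of variables $X\mapsto X/R$, $y\mapsto y/R$ leaves \eqref{neo} invariant and brings us back to the unit ball. Since $|P_0-I|\le C\delta$ and $\delta$ is arbitrarily small, (i) follows. \qed

\end{document}
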